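\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\TM}{\mathsf T}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\nr}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
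\DeclareMathOperator{\Tk}{Tk}

\begin{document}
\title[Four maximal codewords]{Convexity Is Undecidable for Neural Codes with Four Maximal Codewords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A combinatorial code with at most three maximal codewords is convex exactly when it has no local obstructions. We show that with four maximal codewords convexity is undecidable. This holds even for codes that are one codeword short of being max-intersection complete, and in every dimension at least three. We thereby complete the analysis of the twenty possible nerves of four maximal codewords: for sixteen of them local obstructions decide convexity, and for the other four no algorithm does. We also disprove a conjecture of Jeffs on local obstructions and wheels, and show that no algorithm can list the minimally non-convex codes with at most four maximal codewords.
\end{abstract}

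\maketitle

\section{Introduction}\label{sec:intro}

A place cell is a hippocampal neuron that fires when an animal is in a particular, roughly convex, part of its environment \cite{okeefe}. One would like to tell, from a record of which cells fire together, whether convex regions could have produced that record. In this paper we determine how many maximal firing patterns it takes for this task to become impossible.

A \emph{code} is a collection $\C$ of subsets, called \emph{codewords}, of a finite set of \emph{neurons}. Unless we say otherwise, $\emptyset$ is a codeword. Given a set $U_i\subseteq\R^d$ for each neuron $i$, the \emph{pattern} at a point $p$ is $\{i\mid p\in U_i\}$. The sets \emph{realize} $\C$ if the patterns that occur are exactly the codewords. A code is \emph{convex} if it is realized by convex open sets in some $\R^d$. The problem of characterizing convex codes goes back to Curto, Itskov, Veliz-Cuba and Youngs \cite{neuralring}.

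Let $\Delta(\C)$ be the simplicial complex whose facets are the maximal codewords of $\C$. A \emph{local obstruction} is a face of $\Delta(\C)$ that is not a codeword and whose link is not contractible. Codes without local obstructions are \emph{locally good}, and every convex code is locally good \cite{nogo,local}. In the other direction, a code is convex if it is \emph{max-intersection complete}, meaning that every intersection of maximal codewords is a codeword \cite{openclosed}.

Johnston, Shiu and Spinner \cite{three} proved that these ideas suffice for codes with at most three maximal codewords: such a code is convex if and only if it is locally good. With four maximal codewords this fails, by an example of Lienkaemper, Shiu and Woodstock \cite{obstructions}. Their obstruction was abstracted in \cite{wheels} under the name \emph{wheel}. Jeffs conjectured that a code with at most four maximal codewords is convex if and only if it has no local obstructions and no wheels \cite[Conjecture 1.1]{four}. Ahmed et al.\ \cite{four} sorted these codes by their \emph{nerve}, the simplicial complex recording which maximal codewords have a neuron in common. There are twenty possible nerves on four vertices, and they settled fifteen.

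A second approach is due to Jeffs \cite{morphisms}, who introduced a minor relation on codes that preserves convexity. He proposed to characterize convex codes by finding the \emph{minimally non-convex} ones. His main example again has four maximal codewords.

On the algorithmic side, recognizing convex codes is $\exists\R$-hard \cite{matroids}, while convexity in the plane is decidable \cite{planar}. Whether convexity is decidable in general was asked in \cite{undecidability,matroids,planar}.

Our main theorem says that four maximal codewords already suffice to simulate any computation. For $k=1,2,3$, let $\N_k$ be the complex on four vertices with all six edges and exactly $k$ triangles. Let $\N_*$ be the solid tetrahedron.

\begin{theorem}\label{thm:main}
Fix $\N\in\{\N_1,\N_2,\N_3,\N_*\}$. From a Turing machine $\TM$ one can compute a locally good code $\C_\TM$ with four maximal codewords and nerve $\N$, from which exactly one intersection of maximal codewords is missing, such that:
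\begin{itemize}
\item[(i)] if $\TM$ halts, then $\C_\TM$ is realized by interiors of convex polytopes in $\R^3$;
\item[(ii)] if $\TM$ does not halt, then $\C_\TM$ is not convex.
\end{itemize}
\end{theorem}

So convexity of these codes is undecidable, both in unrestricted dimension and in each fixed dimension $d\ge 3$. The theorem is optimal in three respects at once. The problem is decidable with three maximal codewords \cite{three}, with no missing intersection \cite{openclosed}, and in dimension two \cite{planar}. The theorem also lets us finish the classification begun in \cite{four}.

\begin{theorem}\label{thm:dichotomy}
Let $\N$ be a simplicial complex on four vertices. If $\N$ is one of $\N_1,\N_2,\N_3,\N_*$, then convexity is undecidable for codes with nerve $\N$. Otherwise a code with nerve $\N$ is convex if and only if it is locally good.
\end{theorem}

\begin{theorem}\label{thm:wheels}
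For $\N=\N_1$ the codes $\C_\TM$ have no wheels. In particular, local obstructions and wheels do not characterize convexity of codes with four maximal codewords.
\end{theorem}

Example \ref{ex:six} gives a counterexample to Jeffs's conjecture on only six neurons. The next result shows that no effective list of further obstructions can repair the conjecture, and that the program of \cite{morphisms} cannot be completed even in this case.

\begin{theorem}\label{thm:minors}
Every recursively enumerable family of non-convex codes omits infinitely many isomorphism classes of minimally non-convex codes with at most four maximal codewords.
\end{theorem}

The difficulty in Theorem \ref{thm:main} is that so few maximal codewords leave almost no way to force sets to be disjoint. In our codes all but two of the sets share a point $o$. We turn this to our advantage. Choose points $a,b,c$ for the other three maximal codewords, and slice the tetrahedron $abco$ parallel to $abc$. Moving toward $o$, we see planar convex sets that grow until each fills the triangle. The obstruction of \cite{obstructions} forces one of them to start small. Its boundary must then sweep continuously across the plane, and we use it as a clock. The clock drives read and write heads along a parabola, and other sets remember which points of the parabola have been marked. If the machine runs forever, the marks accumulate and force the clock to jump, which is impossible.

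\begin{remark}
Several ingredients come from earlier work. Lemma \ref{lem:sunflower} is a variant of \cite[Lemma 3.2]{obstructions}; a version for segments with the same weakened hypothesis is \cite[Lemma 4.2]{liu}. Constructing rational points by intersecting lines goes back to von Staudt. Storing states on a parabola, so that convex hulls create no new states, is an idea used by Monniaux \cite{monniaux} in program analysis. Lifting nested convex sets to a single convex set by stretching heights is in the spirit of de Finetti \cite{definetti}. The last step of Proposition \ref{prop:complete} is the monotonicity construction of \cite{openclosed}.
\end{remark}

\begin{remark}
In \cite{morphisms} realizations live in a convex open ambient space and $\emptyset$ need not be a codeword. For codes containing $\emptyset$ this gives the same notion of convexity as ours. We use the wider convention only in Theorem \ref{thm:minors}.
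\end{remark}

Section \ref{sec:basic} collects the tools we need, and Section \ref{sec:code} defines $\C_\TM$. Sections \ref{sec:sound} and \ref{sec:complete} prove the two halves of Theorem \ref{thm:main}. The remaining theorems are proved in Section \ref{sec:consequences}, and we end with some questions.

\section{Frames, Routes, and Productions: Basic Definitions and Properties}\label{sec:basic}

We will use the following known results. None of them is needed for parts (i) and (ii) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:known}\leavevmode
\begin{itemize}
\item[(i)] Convex codes are locally good. Every local obstruction is an intersection of two or more maximal codewords \cite{nogo,local}.
\item[(ii)] Max-intersection complete codes are convex \cite{openclosed}.
\item[(iii)] Locally good codes with at most three maximal codewords are convex \cite{three}.
\item[(iv)] A locally good code with four maximal codewords is convex if its nerve lacks an edge or has no triangle \cite[cases L9--L23]{four}.
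\end{itemize}
\end{theorem}

We often use the following standard fact. If $U$ is convex and open, $z\in U$ and $p\in\cl U$, then the open segment between $z$ and $p$ lies in $U$.

\begin{lemma}\label{lem:sunflower}
Let $U_X,U_Y,U_Z$ be convex open sets with $U_Z\cap U_X=U_Z\cap U_Y$. Suppose that $a$ lies in all three, that $b\in U_X$, and that $c\in U_Y$. Then $U_Z\cap\conv\{a,b,c\}\subseteq U_X$.
\end{lemma}
\begin{proof}
Suppose $p\in U_Z\cap\conv\{a,b,c\}$ is not in $U_X$. Let $r$ be the first point of the segment $[a,p]$ outside $U_X$. The earlier points lie in $U_Z\cap U_X$, and hence in $U_Y$. So $r\in U_Z\cap \cl U_X\cap\cl U_Y$.

For small $\varepsilon>0$, the points $r_v=r+\varepsilon(v-r)$ with $v\in\{a,b,c\}$ lie in $U_Z$. Moreover $r_a,r_b\in U_X$ and $r_c\in U_Y$, so all three lie in $U_X$. But $r\in\conv\{r_a,r_b,r_c\}$, contradicting $r\notin U_X$.
\end{proof}

We now fix a planar picture for the rest of the paper. Let $e,a,b\in\R^2$ be non-collinear rational points, and put $c=2e-b$. Let $f$ and $g$ be the midpoints of $[e,a]$ and $[e,b]$. Set
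\[
B=\conv\{a,b,c\},\qquad B'=\conv\{e,a,b\}.
\]
Let $\Omega$ be the open triangle spanned by $f$, $g$ and the centroid of $B'$. After scaling and translating, we may assume that $\Omega$ contains the square $[-100,100]^2$.

A \emph{crossing} produces a new point as the unique common point of two segments whose endpoints have already been produced.

\begin{lemma}\label{lem:frame}
Every rational point of $\Omega$ can be produced from $a,b,e,f,g$ by finitely many crossings. The segment $[a,b]$ is not used, and no new point lies on it.
\end{lemma}
\begin{proof}
Use homogeneous barycentric coordinates $(i:j:k)$ with respect to $(e,a,b)$, so that $f=(1:1:0)$ and $g=(1:0:1)$. We first produce every rational point $(j+k:j:k)$ of $[f,g]$, by induction on $j+k$ for nonnegative integers $j,k$.

If $jk=0$ the point is $f$ or $g$. Otherwise we may assume by symmetry that $j\le k$. By induction we have $(k:j:k-j)$. The segment from this point to $b$ crosses $[g,a]$ at $(k:j:k)$. The segment from $(k:j:k)$ to $e$ crosses $[f,g]$ at $(j+k:j:k)$.

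A rational point $(i:j:k)$ of $\Omega$ satisfies $\max(j,k)<i<j+k$. It is the crossing of the segment from $(i:j:i-j)$ to $b$ with the segment from $(i:i-k:k)$ to $a$.
\end{proof}

Next we describe how a moving point can be copied from one curve to another. Put
\[
I=[-1,0],\qquad \gamma(u)=(u,u^2),\qquad R=\{1,\tfrac32,3,6\}.
\]
For $\rho\in R$, the \emph{arc} $\gamma_\rho:I\to\Omega$ is given by $\gamma_\rho(s)=\gamma(\rho s)$. For $r\in\{-8,-9,-10\}$ and $u\in[-6,0]$, define
\[
\ell_{r,u}(x,y)=y-(r+u)x+ru,\qquad H_{r,u}=\{(x,y)\mid x\ge r,\ \ell_{r,u}(x,y)\le0\}.
\]
The function $\ell_{r,u}$ vanishes on the line through $\gamma(r)$ and $\gamma(u)$, and $\ell_{r,u}(\gamma(v))=(v-r)(v-u)$. Thus $H_{r,u}$ is a wedge with apex $\gamma(r)$ which grows with $u$. For $v>r$,
\begin{equation}\label{eq:wedge}
\text{the open ray from $\gamma(r)$ through $\gamma(v)$ lies in $H_{r,u}$ if $v\le u$, and misses it if $v>u$.}
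\end{equation}

Regard the plane as the plane at height one in $\R^3$, and let $\widehat\Omega$ be the open cone over $\Omega$. Two linearly independent rational vectors $p,p'\in\widehat\Omega$ define a \emph{track}. This is the map $I\to\Omega$ sending $s$ to the point of the plane on the ray through $-sp+(1+s)p'$. For example, an affine parametrization of a segment in $\Omega$ with rational endpoints is a track.

\begin{definition}\label{def:route}
Let $P$ and $Q$ each be a track or an arc. A \emph{route} from $P$ to $Q$ is a sequence $P=P_0,z_1,P_1,\dots,z_k,P_k=Q$. Here $P_1,\dots,P_{k-1}$ are tracks, the \emph{pivots} $z_i$ are rational points of $\Omega$, and for all $1\le i\le k$ and $s\in I$:
\begin{itemize}
\item[(R1)] $P_i(s)$ lies strictly between $P_{i-1}(s)$ and $z_i$;
\item[(R2)] $\conv\big(\{z_i\}\cup P_{i-1}([-1,s])\big)\cap P_i(I)=P_i([-1,s])$.
\end{itemize}
\end{definition}

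\begin{lemma}\label{lem:route}
A route from $P$ to $Q$ can always be computed. If $P$ is an arc, we may take the first pivot to be any of $\gamma(-8),\gamma(-9),\gamma(-10)$. If $Q$ is an arc, the same holds for the last pivot.
\end{lemma}
\begin{proof}
Let $r\in\{-8,-9,-10\}$. Projecting $\gamma_\rho$ from $\gamma(r)$ onto the vertical line $x=x_0$ gives the map $s\mapsto(x_0,(r+\rho s)x_0-r\rho s)$. For $x_0\in\{-7,1\}$ this is a track. With $x_0=-7$ we get a step from the arc to a track, and with $x_0=1$ we get a step from a track to the arc. In both cases (R1) is clear and (R2) follows from \eqref{eq:wedge}.

It remains to join two tracks, given by pairs $(p,p')$ and $(w,w')$. Suppose $z\in\widehat\Omega$ is rational and outside the span of $p$ and $p'$, and let $\alpha,\beta>0$ be rational. Then passing from $(p,p')$ to $(p+\alpha z,p'+\beta z)$ with pivot $z$ satisfies (R1) and (R2), as one sees in the basis $p,p',z$. We will use three such steps.

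Since $\Omega$ is an open triangle, there is a nonempty open set of bases $z_1,z_2,z_3\in\widehat\Omega$ in which $w$ and $w'$ have positive coordinates. Let subscripts on $p,p',w,w'$ denote coordinates in the basis. Choose a rational basis in this set with
\[
p_2p_3'\ne p_2'p_3,\qquad w_1p_3'\ne w_1'p_3,\qquad w_1w_2'\ne w_1'w_2.
\]
This is possible because each condition excludes a proper algebraic set of dual bases. Take an integer $\lambda>0$ with $\lambda w_i>p_i$ and $\lambda w_i'>p_i'$ for all $i$. For $i=1,2,3$ in turn, use the pivot $z_i$ to raise the $i$-th coordinates of the current pair to $\lambda w_i$ and $\lambda w'_i$. The three displayed conditions say that $z_i$ is outside the span of the current pair at step $i$. We end at $(\lambda w,\lambda w')$, which defines the same track as $(w,w')$.
\end{proof}

Finally we encode computations by sets of numbers.

\begin{definition}
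A \emph{production system} consists of a finite alphabet $\Sigma$ with a distinguished letter $\vdash$, together with:
\begin{itemize}
\item finitely many \emph{seeds} $(q,u)$, where $q\in\Sigma$ and $u\in[-1,0)$ is rational;
\item finitely many \emph{productions} $((q_\rho)_{\rho\in J};q)$, where $\emptyset\ne J\subseteq\{\frac32,3,6\}$ and $q_\rho,q\in\Sigma$.
\end{itemize}
It \emph{generates} the smallest sets $S_q\subseteq[-1,0)$, $q\in\Sigma$, such that $u\in S_q$ for each seed $(q,u)$, and such that for each production
\[
\rho u\in S_{q_\rho}\text{ for all }\rho\in J\quad\Longrightarrow\quad u\in S_q.
\]
\end{definition}

Our Turing machines have tape cells $0,1,2,\dots$. Cell $0$ holds a marker $\vdash$ and is never scanned. The head starts at cell $1$ of an otherwise blank tape, moves at every step, and never writes a blank or a marker. The halting problem is undecidable for such machines.

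\begin{lemma}\label{lem:productions}
From $\TM$ one can compute a production system with the following properties. If $\TM$ halts, then every $S_q$ is finite. If $\TM$ does not halt, then $-3^{-n}\in S_\vdash$ for all $n\ge0$.
\end{lemma}
\begin{proof}
Record a configuration as the word running from cell $0$ to the first blank cell, with the state attached to the scanned letter. Represent cell $j$ at step $n$ by the number $-3^{-n}2^{-j}$. These numbers are distinct. If $u$ represents cell $j$ at step $n+1$, then $6u$, $3u$ and $\frac32u$ represent cells $j-1$, $j$ and $j+1$ at step $n$.

The seeds are the two letters of the initial configuration. The productions are listed below. In each, at most one input letter carries a state, and that state is not a halting state.
\begin{enumerate}
\item Three consecutive letters produce the next content of the middle cell.
\item The marker and its right neighbor produce the marker.
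\item A blank, with or without a state, and its left neighbor produce the next content of the blank cell.
\item A blank carrying a state produces the next content of the cell to its right.
\end{enumerate}
Until the machine halts, the letters generated at step $n$ form exactly the $n$-th configuration. This proves the second claim.

Suppose the $n$-th configuration is halting. At step $n+1$ the scanned cell is not generated, and no letter carries a state. From then on (4) never applies, and a cell survives a step only if it and all its neighbors in the $n$-th configuration are present. So the gap spreads in both directions until nothing is left.
\end{proof}

\section{Building a Code from a Turing Machine}\label{sec:code}

We will specify $\C_\TM$ by its maximal codewords and a list of rules. A \emph{rule} $\sigma\to\tau$ consists of two nonempty sets of neurons, its \emph{premises} $\sigma$ and its \emph{conclusions} $\tau$. A set $S$ of neurons \emph{obeys} the rule if $\sigma\subseteq S$ implies $\tau\cap S\ne\emptyset$. We join premises by $\wedge$ and conclusions by $\vee$. Thus all patterns obey $V\wedge W\to V'\vee W'$ exactly when $U_V\cap U_W\subseteq U_{V'}\cup U_{W'}$.

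Fix $\N$, a machine $\TM$, and the production system of Lemma \ref{lem:productions}. Fix also a track $m$ which lies on the open segment from $a$ to $\gamma(0)$ and is directed away from $a$. Using Lemma \ref{lem:route}, choose the following routes:
\begin{itemize}
\item for each $\rho\in R$, an \emph{outer} route from $\gamma_\rho$ to $m$ with first pivot $\gamma(-9)$;
\item for each $\rho\in R$, two \emph{inner} routes from $m$ to $\gamma_\rho$, with last pivots $\gamma(-8)$ and $\gamma(-10)$;
\item for each $q\in\Sigma$ and $\rho\in R\setminus\{1\}$, a \emph{signal} route from $\gamma_\rho$ to $\gamma_1$.
\end{itemize}

We now list the neurons. Each has a \emph{home}, which is a compact convex subset of $B$.

\smallskip\noindent\textbf{Frame neurons.}
Begin with the points $a,b,c$. Produce $e,f,g$, in this order, as the midpoints of $[b,c]$, $[e,a]$, $[e,b]$. Then use Lemma \ref{lem:frame} to produce all pivots, the endpoints of all tracks in our routes (including $m$), the point $\gamma(0)$, and the points $\gamma(u)$ for the seeds $(q,u)$. Each point is produced only once.

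Each of these points $p$ has a neuron $\nr p$ with home $\{p\}$. Each segment $[p,p']$ that is used in the construction, or is the image of one of our tracks, has a neuron $\nr{p,p'}$ with home $[p,p']$ and rules
\[
\nr p\to\nr{p,p'},\qquad \nr{p'}\to\nr{p,p'}.
\]
For a track $P$ we write $\nr P$ for the neuron of its image. If $w$ is produced by crossing $[p,p']$ with $[r,r']$, we add the rule $\nr{p,p'}\wedge\nr{r,r'}\to\nr w$. If $w\in\{e,f,g\}$ is produced as the midpoint of $[p,p']$, we add neurons $L_w$ and $L'_w$ with homes $[p,w]$ and $[w,p']$, and rules
\[
\nr p\to L_w,\qquad \nr{p'}\to L'_w,\qquad \nr{p,p'}\to L_w\vee L'_w,\qquad L_w\wedge L'_w\to\nr w.
\]

\smallskip\noindent\textbf{Tape neurons.}
Each $q\in\Sigma$ has a neuron $K_q$ with home $[-7,1]\times[-1,50]$.

\smallskip\noindent\textbf{Wires.}
Each route $P_0,z_1,\dots,z_k,P_k$ has its own \emph{wire}. This consists of neurons $V_1,\dots,V_k$, where $V_i$ has home $\{z_i\}$, and rules
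\[
\nr{z_i}\to V_i\quad(1\le i\le k),\qquad V_i\wedge\nr{P_i}\to V_{i+1}\quad(1\le i<k).
\]
The first neuron of the outer wire for $\rho$ is called $O_\rho$. The last neurons of the two inner wires for $\rho$ are called $D_\rho$ and $D'_\rho$. The first and last neurons of the signal wire for $(q,\rho)$ are called $\In_{q,\rho}$ and $\Out_{q,\rho}$.

\smallskip\noindent\textbf{Sunflower neurons.}
There are neurons $X$, $Y$ and $Z$, with homes $[a,b]$, $[a,c]$ and $\{a\}$. We call $Z$ the \emph{clock}.

\smallskip\noindent\textbf{Idle neurons.}
These occur in no rule and only adjust the nerve. For $\N_1$ there are none. For $\N_2$ there is one, with home $[a,b]$. For $\N_3$ there are two, with homes $[a,b]$ and $[a,c]$. For $\N_*$ there is one, with home $B$.

\smallskip
The remaining rules are these:
\begin{align}
&Z\wedge X\to Y,\quad Z\wedge Y\to X,\label{r:sun}\\
&V\wedge\nr m\to Z&&\text{for $V$ last in an outer wire},\label{r:outer}\\
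&Z\wedge\nr m\to V&&\text{for $V$ first in an inner wire},\label{r:inner}\\
&\nr{\gamma(u)}\to K_q&&\text{for each seed $(q,u)$},\label{r:seed}\\
&K_q\wedge D_\rho\wedge D'_\rho\to O_\rho\vee\In_{q,\rho}&&\text{for $q\in\Sigma$ and $\rho\in R\setminus\{1\}$},\label{r:read}\\
&\textstyle\bigwedge_{\rho\in J}\Out_{q_\rho,\rho}\wedge D_1\wedge D'_1\to O_1\vee K_q&&\text{for each production},\label{r:write}\\
&K_\vdash\wedge\nr{\gamma(0)}\to Z.\label{r:final}
\end{align}
The region inside $D_\rho$ and $D'_\rho$ but outside $O_\rho$ should be pictured as a head moving along $\gamma_\rho$. Rule \eqref{r:read} reads the tape at this head, and rule \eqref{r:write} writes at the head moving along $\gamma_1$.

\begin{definition}\label{def:code}
For $v\in\{a,b,c\}$, let $M_v$ be the set of neurons whose homes contain $v$. Let $M_o$ be the set of all neurons other than $X$ and $Y$. The code $\C_\TM$ consists of all subsets of $M_a$, $M_b$, $M_c$ or $M_o$ that obey every rule.
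\end{definition}

\begin{proposition}\label{prop:combinatorics}
The code $\C_\TM$ is locally good, its maximal codewords are $M_a,M_b,M_c,M_o$, and its nerve is $\N$. The only intersection of maximal codewords that is not a codeword is $M_b\cap M_c$. Moreover, any set of neurons whose homes have a common point is contained in a maximal codeword.
\end{proposition}
\begin{proof}
Leave aside $X$, $Y$ and the idle neurons. Every other home meets $[a,b]\cup[a,c]$ only in vertices of $B$, and only the home of $\nr{b,c}$ contains two vertices. So, up to idle neurons,
\[
M_a\cap M_b=\{X\},\qquad M_a\cap M_c=\{Y\},\qquad M_b\cap M_c=\{\nr{b,c}\}.
\]
Since $Z\in M_a\cap M_o$, the four sets have nerve $\N$. They are pairwise incomparable. The last assertion of the proposition also follows: a common point off $[a,b]\cup[a,c]$ gives a subset of $M_o$, and a common point on these edges gives a subset of $M_a$, $M_b$ or $M_c$.

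The set $M_o$ clearly obeys every rule. For $v\in\{a,b,c\}$, the set $M_v$ obeys the frame rules and \eqref{r:sun} because the homes satisfy them. Every other rule has a premise with home in $\Omega$, so $M_v$ obeys it vacuously. Thus the four sets are the maximal codewords.

The sets $M_v\cap M_o=M_v\setminus\{X,Y\}$ obey every rule. So does any set consisting only of $X$, $Y$ and idle neurons. The one remaining intersection is $\sigma=M_b\cap M_c$, which violates $\nr{b,c}\to L_e\vee L'_e$. Its link is the union of the simplices on $M_b\setminus\sigma$, $M_o\setminus\sigma$ and $M_c\setminus\sigma$. The first and last of these are disjoint and both meet the second, so the link is contractible. By Theorem \ref{thm:known}(i), the code is locally good.
\end{proof}

\section{Convexity Implies Halting}\label{sec:sound}

Throughout this section we assume that $\C_\TM$ has a convex open realization in some $\R^d$. Place $B$ in a plane in $\R^3$, and let $o$ be a point off that plane. Take an affine map $\R^3\to\R^d$ sending $a,b,c,o$ to points with patterns $M_a,M_b,M_c,M_o$. Pulling back gives convex open sets $U_V\subseteq\R^3$. Every pattern of these sets is a codeword, and the pattern at $v$ is $M_v$ for $v\in\{a,b,c,o\}$.

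We first recover our coordinates. The segment $[b,c]$ lies in $U_{\nr{b,c}}$, so it is covered by the open sets $U_{L_e}\ni b$ and $U_{L'_e}\ni c$. These sets overlap in a nonempty relatively open part of the segment. Hence $U_{\nr e}$ contains a point $e^*$ strictly between $b$ and $c$. In the same way we find $f^*\in U_{\nr f}$ strictly between $e^*$ and $a$, and $g^*\in U_{\nr g}$ strictly between $e^*$ and $b$.

Rescaling barycentric coordinates by positive factors gives a projective bijection
\[
\pi:B'\to\conv\{e^*,a,b\}
\]
that fixes $a$ and $b$ and sends $e,f,g$ to $e^*,f^*,g^*$. It maps segments to segments. For $V\in M_o$ and $t\in[0,1]$, define the \emph{slice of $V$ at time $t$} by
\[
V(t)=\{p\in B'\mid (1-t)\pi(p)+to\in U_V\}.
\]
Slices are convex and open in $B'$. If $z\in V(t)$ and $p\in\cl V(t)$, then the open segment between them lies in $V(t)$. Since $o\in U_V$, the slices increase with $t$, and $V(1)=B'$. At each time the slices satisfy every rule other than \eqref{r:sun}.

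The slice $\nr p(0)$ contains $p$ for each $p\in\{a,b,e,f,g\}$. By induction along the crossings, the slices of each point or segment neuron with home in $B'$ contain that home at all times. In particular, the slices of each wire neuron contain its pivot.

\begin{lemma}\label{lem:wire}
Let $V_1,\dots,V_k$ be the wire of a route from $P$ to $Q$. If $P(s)\in\cl V_1(t)$, then $Q(s)\in V_k(t)$.
\end{lemma}
\begin{proof}
Suppose $P_{i-1}(s)\in\cl V_i(t)$. Since $z_i\in V_i(t)$, condition (R1) gives $P_i(s)\in V_i(t)$. If $i<k$, this point also lies in $\nr{P_i}(t)$, and hence in $V_{i+1}(t)$. The lemma follows by induction on $i$.
\end{proof}

For $s\in I$, let $t_s=\inf\{t\mid m(s)\in Z(t)\}$ be the time at which the clock reaches $m(s)$.

\begin{lemma}\label{lem:clock}
The function $s\mapsto t_s$ is nondecreasing. For all $s\in I$ and $\rho\in R$,
\[
m(s)\notin Z(t_s)\qquad\text{and}\qquad \gamma(\rho s)\in\big(D_\rho(t_s)\cap D'_\rho(t_s)\big)\setminus O_\rho(t_s).
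\]
\end{lemma}
\begin{proof}
By \eqref{r:sun} and Lemma \ref{lem:sunflower}, we have $U_Z\cap B\subseteq U_X$. No codeword contains both $X$ and $\nr m$, so $m(s)\notin Z(0)$. Since $U_Z$ is open, it follows that $m(s)\notin Z(t_s)$, whether or not $t_s=0$.

The point $(1-t_s)\pi(m(s))+t_so$ lies in $\cl U_Z$, and $(1-t_s)a+t_so$ lies in $U_Z$. So the open segment from $a$ to $m(s)$ lies in $Z(t_s)$. This shows that $t_{s'}\le t_s$ for $s'<s$, and that $m(s)\in\cl Z(t_s)$.

The slice $\nr m(t_s)$ is a neighborhood of $m(s)$. By \eqref{r:inner}, we get $m(s)\in\cl V(t_s)$ for the first neuron $V$ of each inner wire. Lemma \ref{lem:wire} then puts $\gamma(\rho s)$ in $D_\rho(t_s)$ and in $D'_\rho(t_s)$. If $\gamma(\rho s)$ were in $O_\rho(t_s)$, then Lemma \ref{lem:wire} and \eqref{r:outer} would give $m(s)\in Z(t_s)$, which is false.
\end{proof}

\begin{lemma}\label{lem:marks}
If $u\in S_q$, then $\gamma(u)\in K_q(t_u)$.
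\end{lemma}
\begin{proof}
We use induction on the derivation of $u\in S_q$. Seeds are covered by \eqref{r:seed}. Suppose that $u\in S_q$ is obtained from a production $((q_\rho)_{\rho\in J};q)$, and let $\rho\in J$. Then $\rho u\in S_{q_\rho}$ and $\rho u<u$, so
\[
\gamma(\rho u)\in K_{q_\rho}(t_{\rho u})\subseteq K_{q_\rho}(t_u).
\]
Lemma \ref{lem:clock} and \eqref{r:read} give $\gamma(\rho u)\in\In_{q_\rho,\rho}(t_u)$. Lemma \ref{lem:wire} then gives $\gamma(u)\in\Out_{q_\rho,\rho}(t_u)$. This holds for every $\rho\in J$, so Lemma \ref{lem:clock} and \eqref{r:write} give $\gamma(u)\in K_q(t_u)$.
\end{proof}

\begin{proposition}\label{prop:sound}
If $\C_\TM$ is convex, then $\TM$ halts.
\end{proposition}
\begin{proof}
Suppose that $\TM$ does not halt. By Lemmas \ref{lem:productions}, \ref{lem:clock} and \ref{lem:marks}, all the points $\gamma(-3^{-n})$ lie in $K_\vdash(t_0)$. They converge to $\gamma(0)$, so all but finitely many lie in the open slice $\nr{\gamma(0)}(t_0)$. By \eqref{r:final} these lie in $Z(t_0)$, and so $\gamma(0)\in\cl Z(t_0)$. But $a\in Z(t_0)$, and $m(0)$ lies strictly between $a$ and $\gamma(0)$. Hence $m(0)\in Z(t_0)$, contradicting Lemma \ref{lem:clock}.
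\end{proof}

\section{Halting Implies Convexity}\label{sec:complete}

When $\TM$ halts, we will describe a growing family of compact convex sets in the plane and lift it to $\R^3$. We begin with the lifting step, which applies to any ordered set of neurons and any list of rules. For $E\subseteq B\times[-2,2]$ we write $E(t)=\{p\mid(p,t)\in E\}$. Interiors of such sets $E$ are taken relative to $B\times[-2,2]$.

\begin{definition}\label{def:schedule}
A \emph{schedule} assigns to each neuron $i$ a compact set $E_i\subseteq B\times[-2,2]$, subject to the following conditions.
\begin{itemize}
\item[(i)] The sets $E_i(t)$ are nonempty, convex and increasing in $t$. They are constant for $t<-1$, and $E_i(2)=B$.
\item[(ii)] For each rule $\sigma\to\tau$, every point of $\bigcap_{i\in\sigma}E_i$ lies either in $E_j$ for some $j\in\tau$ that comes later than all of $\sigma$, or in $\inte E_j$ for some $j\in\tau$.
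\end{itemize}
\end{definition}

\begin{lemma}\label{lem:lift}
Given a schedule and $\delta>0$, there are $H\ge2$ and interiors $U_i$ of convex polytopes in the open prism $\Pi=(\inte B)\times(0,H)$ such that:
\begin{itemize}
\item[(i)] every pattern obeys every rule;
\item[(ii)] every $U_i$ contains all points of $\Pi$ above height $H-1$;
\item[(iii)] if $(p,h)\in U_i$ and $h<1$, then $p$ is at distance less than $\delta$ from $E_i(-2)$;
\item[(iv)] $U_i$ contains all $(p,h)\in\Pi$ with $p$ in some neighborhood of $E_i(-2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume $\delta<1$. On $B\times[-2,2]$ use the maximum of the distances in the two factors. Let $F_i$ be the closed $\delta_i$-neighborhood of $E_i$, where $0<\delta_i<\delta/2$. Then $F_i(t)$ is the closed $\delta_i$-neighborhood in $B$ of $E_i(\min(t+\delta_i,2))$. So it is convex and increasing in $t$.

We choose the $\delta_i$ from the last neuron to the first. For a rule $\sigma\to\tau$, let $G$ be the union of the sets $\inte E_j$ for all $j\in\tau$ and the sets $\inte F_j$ for those $j\in\tau$ later than all of $\sigma$. This open set contains $\bigcap_{i\in\sigma}E_i$, and it is determined before any $\delta_i$ with $i\in\sigma$ is chosen. By compactness, $G$ contains $\bigcap_{i\in\sigma}F_i$ once these $\delta_i$ are small enough. We may therefore arrange that $\bigcap_{i\in\sigma}F_i\subseteq\bigcup_{j\in\tau}\inte F_j$ for every rule. By compactness again, there is $\varepsilon\in(0,\delta/4)$ such that for every rule
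\begin{equation}\label{eq:slack}
\text{a point within $2\varepsilon$ of $F_i$ for all $i\in\sigma$ lies in $\inte F_j$ for some $j\in\tau$.}
\end{equation}

Choose $-2=\theta_0<\theta_1<\dots<\theta_N=2$ with gaps at most $\varepsilon$. Choose convex polygons $F_{i,n}\subseteq B$ that contain $F_i(\theta_n)$ and lie within $\varepsilon$ of it. In particular $F_{i,N}=B$. Fix $\lambda>\max(1,\operatorname{diam}(B)/\varepsilon)$. Put $h_0=0$, $h_n=\lambda^{n-1}$ for $1\le n\le N$, and $H=h_N+1$. Define
\[
U_i=\inte\conv\bigcup_{n=0}^N\big(F_{i,n}\times[h_n,H]\big).
\]
Properties (ii) and (iv) are immediate, and (ii) implies (i) above height $h_N$.

Let $(p,h)\in U_i$ with $h_n<h\le h_{n+1}$ and $n<N$. Write $(p,h)$ as a convex combination of points of the prisms $F_{i,n'}\times[h_{n'},H]$. The prisms with $n'\ge n+2$ lie at height at least $\lambda h$, so they have total weight at most $1/\lambda$. The others project into the $\varepsilon$-neighborhood of the convex set $F_i(\theta_{n+1})$. Thus $p$ is within $2\varepsilon$ of $F_i(\theta_{n+1})$. For $n=0$ this proves (iii), because $\theta_1+\delta_i<-1$ and $2\varepsilon+\delta_i<\delta$.

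It also shows that $(p,\theta_n)$ is within $2\varepsilon$ of $F_i$. If this holds for all premises of a rule, then \eqref{eq:slack} gives a conclusion $j$ with $p$ in the interior of $F_j(\theta_n)$. Since $h_n<h<H$, we get $(p,h)\in U_j$. This proves (i).
\end{proof}

We order the neurons of $M_o$ as follows:
\begin{center}
idle neurons, frame neurons, tape neurons, outer wires, $Z$, inner wires, signal wires.
\end{center}
Frame neurons are taken in the order of the construction, so that the conclusions of each frame rule come after its premises. The neurons of a wire are taken in the order $V_1,\dots,V_k$.

\begin{lemma}\label{lem:schedule}
Suppose $\TM$ halts. Then there is a schedule for the neurons of $M_o$ and all rules other than \eqref{r:sun}. In this schedule $E_i(-2)$ is the home of $i$, except that for tape neurons it is a subset of the home.
\end{lemma}
\begin{proof}
The sets $S_q$ are finite by Lemma \ref{lem:productions}. Let $A_q=\bigcup_{u\in S_q}[u-\eta,u+\eta]$. Here $\eta>0$ is so small that $0\notin A_q$, and that any two distinct numbers of the form $u/\rho$, with $u\in\bigcup_qS_q$ and $\rho\in R$, differ by more than $2\eta$. We claim that for each production $((q_\rho)_{\rho\in J};q)$,
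\begin{equation}\label{eq:contract}
\rho s\in A_{q_\rho}\text{ for all }\rho\in J\quad\Longrightarrow\quad s\in\inte A_q.
\end{equation}
Indeed, there are $u_\rho\in S_{q_\rho}$ with $|s-u_\rho/\rho|\le\eta/\rho<\eta$. By the choice of $\eta$, the numbers $u_\rho/\rho$ all equal a single number $u$. Then $u\in S_q$ and $|s-u|<\eta$.

We now define the schedule. All sets equal $B$ at $t=2$, so let $t<2$.

\emph{Idle and frame neurons.} We let $E_i(t)$ be the home of $i$.

\emph{Tape neurons.} Let $\psi_q(x)=\prod_{u\in S_q}((x-u)^2-\eta^2)$. This polynomial is negative on $\inte A_q$, zero on the boundary of $A_q$, and positive elsewhere. Put
\[
E_{K_q}(t)=\{(x,y)\mid -7\le x\le1,\ \ x^2+\kappa\psi_q(x)\le y\le50\}.
\]
For small $\kappa>0$ this is a nonempty convex subset of the home. For $u\in[-6,0]$ it contains $\gamma(u)$ exactly when $u\in A_q$. It contains $\gamma(u)$ in its interior when $u\in\inte A_q$.

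\emph{Wires.} Each wire is given a compact set $\Phi\subseteq I$. For inner and outer wires $\Phi=I$, and for the signal wire of $(q,\rho)$ we take $\Phi=\{s\in I\mid\rho s\in A_q\}$. Let $\Phi_t$ be the interval from $-1$ to the largest element of $\Phi$ that is at most $t$. If there is no such element, let $\Phi_t=\emptyset$. Put
\[
E_{V_i}(t)=\conv\big(\{z_i\}\cup P_{i-1}(\Phi_t)\big).
\]
We make one exception, by enlarging the first neuron of each outer wire:
\[
E_{O_\rho}(t)=\begin{cases}\{\gamma(-9)\}&t<-1,\\ B\cap H_{-9,\,\rho\min(t,0)}&-1\le t<1,\\ B&t\ge1.\end{cases}
\]

\emph{The clock.} We put $E_Z(t)=\{a\}$ for $t<-1$, and $E_Z(t)=[a,m(\min(t,0))]$ for $t\ge-1$.

Each of these families is increasing and continuous from the right, so each $E_i$ is compact. Thus Definition \ref{def:schedule}(i) holds, and it remains to check the rules.

Consider first the rules other than \eqref{r:read} and \eqref{r:write}. Their conclusions come later than their premises, so it suffices to verify the inclusions they express. These are trivial at $t=2$, so let $t<2$. The frame rules, the rules for pivots, and \eqref{r:seed} are clear. By (R2), and by \eqref{eq:wedge} in the case of $O_\rho$, every wire neuron satisfies
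\begin{equation}\label{eq:front}
E_{V_i}(t)\cap P_i(I)=P_i(\Phi_t).
\end{equation}
Likewise $E_Z(t)\cap m(I)=m(I\cap[-2,t])$. These identities give the remaining wire rules, together with \eqref{r:outer} and \eqref{r:inner}. Rule \eqref{r:final} is vacuous for $t<2$ because $0\notin A_\vdash$.

For \eqref{r:read} and \eqref{r:write} we use the following claim:
\begin{equation}\label{eq:head}
(p,t)\in\big(E_{D_\rho}\cap E_{D'_\rho}\big)\setminus\inte E_{O_\rho}\quad\Longrightarrow\quad -1\le t\le1\ \text{ and }\ p=\gamma(\rho s),\text{ where }s=\min(t,0).
\end{equation}
For $t>1$ every point lies in $\inte E_{O_\rho}$. For $t<-1$ the sets $E_{D_\rho}(t)$ and $E_{D'_\rho}(t)$ are two distinct points. For $t=-1$ they are segments crossing at $\gamma(-\rho)$. For $-1<t\le1$, their intersection lies in $H_{-8,\rho s}\cap H_{-10,\rho s}$. In this last case $p$ has first coordinate at least $-8$, and
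\[
\ell_{-9,\rho s}(p)=\tfrac12\ell_{-8,\rho s}(p)+\tfrac12\ell_{-10,\rho s}(p)\le0 .
\]
Strict inequality would put $(p,t)$ in $\inte E_{O_\rho}$. So both terms vanish, and $p=\gamma(\rho s)$. This proves \eqref{eq:head}.

Now take a point $(p,t)$ that lies in all premises of \eqref{r:read} but not in $\inte E_{O_\rho}$. By \eqref{eq:head} we have $p=\gamma(\rho s)$, and so $\rho s\in A_q$. Then $s\in\Phi_t$ for the signal wire of $(q,\rho)$, so $(p,t)\in E_{\In_{q,\rho}}$. This neuron comes later than the premises, as required.

Finally, take a point $(p,t)$ that lies in all premises of \eqref{r:write} but not in $\inte E_{O_1}$. By \eqref{eq:head} we have $p=\gamma(s)$ with $s=\min(t,0)$. For $\rho\in J$, equation \eqref{eq:front} gives $s\in\Phi_t$ for the signal wire of $(q_\rho,\rho)$. Since $\Phi_t\subseteq[-1,s]$, the number $s$ is the right endpoint of $\Phi_t$, and so $s\in\Phi$. Thus $\rho s\in A_{q_\rho}$ for all $\rho\in J$. By \eqref{eq:contract} we get $(p,t)\in\inte E_{K_q}$, as required.
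\end{proof}

\begin{proposition}\label{prop:complete}
If $\TM$ halts, then $\C_\TM$ is realized by interiors of convex polytopes in $\R^3$.
\end{proposition}
\begin{proof}
For each neuron $i$, let $d_i:B\to\R$ be the distance to its home, except that $d_X$ and $d_Y$ are the distances to the lines $ab$ and $ac$. Each $d_i$ is continuous and vanishes exactly on the home of $i$. By compactness there is $\delta>0$ such that, for every $p\in B$, the homes of the neurons with $d_i(p)<\delta$ have a common point.

Apply Lemma \ref{lem:lift} with this $\delta$ to the schedule of Lemma \ref{lem:schedule}. Then add the sets
\[
U_X=\{(p,h)\in\Pi\mid h<1,\ d_X(p)<\delta\},\qquad U_Y=\{(p,h)\in\Pi\mid h<1,\ d_Y(p)<\delta\}.
\]
If $(p,h)\in U_Z$ and $h<1$, then $p$ is at distance less than $\delta$ from $a$, so $(p,h)$ lies in both $U_X$ and $U_Y$. Thus \eqref{r:sun} holds, and every pattern obeys every rule.

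At heights $h\ge1$ every pattern is a subset of $M_o$. At heights $h<1$, the homes of the neurons in a pattern have a common point, so the pattern lies in a maximal codeword by Proposition \ref{prop:combinatorics}. Hence every pattern is a codeword. The pattern $M_o$ occurs near the top of $\Pi$. For $v\in\{a,b,c\}$, the pattern at points of $\Pi$ near $(v,0)$ contains $M_v$, and so equals $M_v$.

It remains to make all other codewords appear. Each maximal codeword is the pattern on a nonempty open set. Choose four affinely independent points, one in each of these sets, and consider the sphere through them. For each codeword $S$, choose a point $p_S$ on the sphere whose pattern is a maximal codeword containing $S$. Take these points to be distinct and to include the original four. They are the vertices of a three-dimensional polytope $Q\subseteq\Pi$.

Cut off each vertex $p_S$ by a plane, so that the resulting closed caps are pairwise disjoint and the pattern is constant on each cap. Replace $U_i$ by $U_i\cap\inte Q$, with the caps at all $p_S$ with $i\notin S$ removed. This is again the interior of a convex polytope. The new pattern is $S$ inside the cap at $p_S$, is unchanged in the rest of $\inte Q$, and is empty elsewhere. So the new sets realize $\C_\TM$.
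\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The code $\C_\TM$ is computable from $\TM$ by the construction in Section \ref{sec:code}. Its stated properties are Propositions \ref{prop:combinatorics}, \ref{prop:sound} and \ref{prop:complete}.
\end{proof}

\begin{corollary}
Among codes with four maximal codewords that are realized by interiors of polytopes in $\R^3$, the number of facets required is not bounded by any computable function of the number of neurons.
\end{corollary}
\begin{proof}
Realizability with a given number of facets is a first-order statement about the real numbers, so it is decidable by Tarski's theorem. A computable bound would therefore decide whether $\TM$ halts.
\end{proof}

\section{Nerves, Wheels, and Minimally Non-Convex Codes}\label{sec:consequences}

\begin{customthm}{\ref{thm:dichotomy}}
Let $\N$ be a simplicial complex on four vertices. If $\N$ is one of $\N_1,\N_2,\N_3,\N_*$, then convexity is undecidable for codes with nerve $\N$. Otherwise a code with nerve $\N$ is convex if and only if it is locally good.
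\end{customthm}
\begin{proof}
The first statement follows from Theorem \ref{thm:main}. By parts (i) and (iv) of Theorem \ref{thm:known}, it remains to treat a locally good code whose nerve is the boundary of a tetrahedron. In such a code any three maximal codewords intersect, but all four do not.

Let $\sigma$ be the intersection of $k$ maximal codewords, where $k\in\{2,3\}$. Then $\sigma$ is contained in no other maximal codeword. Its link is a union of $k$ simplices, any $k-1$ of which meet while all $k$ do not. By the nerve lemma the link has the homotopy type of a $(k-2)$-sphere, so $\sigma$ is a codeword. Thus the code is max-intersection complete, and it is convex by Theorem \ref{thm:known}(ii).
\end{proof}

We next recall the definition of a wheel. We write $U_\sigma=\bigcap_{i\in\sigma}U_i$, and we write $\Tk(\tau)$ for the set of codewords containing $\tau$.

\begin{definition}[{\cite[Definition 3.1]{wheels}}]
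A \emph{wheel} of a code consists of \emph{spokes} $\sigma_1,\sigma_2,\sigma_3$ and a \emph{rim} $\tau$, all sets of neurons, such that in every realization by open (not necessarily convex) sets:
\begin{itemize}
\item[(W1)] $U_{\sigma_j}\cap U_{\sigma_k}=U_{\sigma_1}\cap U_{\sigma_2}\cap U_{\sigma_3}\neq\emptyset$ for all $j\ne k$;
\item[(W2)] $U_{\sigma_1}\cap U_{\sigma_2}\cap U_{\sigma_3}\cap U_\tau=\emptyset$;
\item[(W3)] if $U_\tau$ and the three sets $U_{\sigma_j}\cap U_\tau$ are convex, then some segment from $U_{\sigma_1}\cap U_\tau$ to $U_{\sigma_3}\cap U_\tau$ meets $U_{\sigma_2}\cap U_\tau$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:nowheel}
Let $\C$ be a locally good code with maximal codewords $M_a,M_b,M_c,M_o$, whose only nonempty triple intersection is $M_b\cap M_c\cap M_o$. Suppose that $M_a\cap M_b=\{X\}$, that $M_a\cap M_c=\{Y\}$, and that $\{X,Y\}\in\C$. Then $\C$ has no wheel.
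\end{lemma}
\begin{proof}
Suppose there is a wheel. By (W1) and (W2), the rim $\tau$ is nonempty. So the code $\Tk(\tau)\cup\{\emptyset\}$ has at most three maximal codewords. It is locally good: faces containing $\tau$ have the same links as in $\C$, and the other links are cones. By Theorem \ref{thm:known}(iii) it has a realization by convex open sets, which we may take to be bounded.

For each codeword $S$ not containing $\tau$, add a new distant open ball to the sets $U_i$ with $i\in S$. This gives an open realization of $\C$ in which the hypothesis of (W3) holds. Hence each $\sigma_j\cup\tau$ lies in a maximal codeword.

By (W1) and (W2), no codeword contains $\tau$ together with two spokes. So $\tau$ lies in three maximal codewords, which must be $M_b,M_c,M_o$, and each of these contains exactly one spoke. In particular the spokes are nonempty. By (W1) some maximal codeword contains all three spokes, and it must be $M_a$. Thus the spokes are $\{X\}$, $\{Y\}$ and a nonempty subset of $M_o$. Neither $X$ nor $Y$ lies in $M_o$. So the codeword $\{X,Y\}$ contains two spokes but not the third, contradicting (W1).
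\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wheels}]
For $\N=\N_1$, Proposition \ref{prop:combinatorics} and its proof show that $\C_\TM$ satisfies the hypotheses of Lemma \ref{lem:nowheel}. If $\TM$ does not halt, then $\C_\TM$ is moreover non-convex.
\end{proof}

\begin{example}\label{ex:six}
Adding the codeword $12$ to the locally good code $\C_0$ of \cite{morphisms} gives the locally good code
\[
\{3456,\ 123,\ 145,\ 256,\ 12,\ 45,\ 56,\ 1,\ 2,\ 3,\ \emptyset\}.
\]
Lemma \ref{lem:nowheel} applies with $M_a=123$, $X=1$ and $Y=2$, so this code has no wheel. Suppose it had a convex realization, and take points $a,b,c$ with patterns $123$, $145$, $256$. The segment $[b,c]$ lies in $U_5\subseteq U_4\cup U_6$. By connectedness it contains a point of $U_4\cap U_6$, which must have pattern $3456$. Lemma \ref{lem:sunflower}, with $Z=3$, puts this point in $U_1$, a contradiction.
\end{example}

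Finally we turn to minors, with the conventions of \cite{morphisms}. A \emph{trunk} of a code is a subset that is empty or of the form $\Tk(\tau)$. A \emph{morphism} is a map of codes under which preimages of trunks are trunks. A \emph{minor} is obtained by repeatedly passing to a trunk or to the image under a morphism. A non-convex code is \emph{minimally non-convex} if all minors not isomorphic to it are convex.

We use three facts from \cite{morphisms}. Minors of convex codes are convex. Morphisms preserve inclusion of codewords. Every image of $\C$ is isomorphic to the image of a map $S\mapsto\{j\mid S\in T_j\}$, where $T_1,\dots,T_k$ are distinct trunks of $\C$.

\begin{customthm}{\ref{thm:minors}}
Every recursively enumerable family of non-convex codes omits infinitely many isomorphism classes of minimally non-convex codes with at most four maximal codewords.
\end{customthm}
\begin{proof}
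By the third fact, a code has finitely many minors up to isomorphism, and they can be computed. By the second, passing to a minor does not increase the number of maximal codewords.

Suppose some family omits only finitely many of the classes in question. After adding them, it is still recursively enumerable and still consists of non-convex codes. Then $\C_\TM$ is non-convex if and only if one of its minors is isomorphic to a member of the family. By Theorem \ref{thm:main}, the set of non-halting machines would be recursively enumerable, which it is not.
\end{proof}

\section{Conclusion}

For codes with at most four maximal codewords there is no middle ground. Once the nerve is fixed, either local obstructions decide convexity or no algorithm does. We do not know whether this persists for larger nerves.

\begin{question}
Let $\N$ be any simplicial complex. If some locally good code with nerve $\N$ is not convex, must convexity be undecidable for codes with nerve $\N$?
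\end{question}

Our proof depends on openness. It is the fact that every set in $M_o$ contains a neighborhood of $o$ that makes the slices grow and the clock run. Closed convex sets need not behave in this way.

\begin{question}
Is realizability by closed convex sets decidable for codes with four maximal codewords?
\end{question}

Finally, Theorem \ref{thm:main} shows that recognizing convex codes with four maximal codewords is at least as hard as the halting problem. It would be no harder if polytopes always sufficed.

\begin{question}
Is every convex code with four maximal codewords realized by interiors of polytopes?
\end{question}

\end{document}
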